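\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\e}{\epsilon}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\acat}[2]{{}_{#1}\!\cat_{#2}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title[Morita Invariance for Locally Compact Groups]{Morita Invariance of Equivariant Category\\ and Invariant Topological Complexity\\ for Locally Compact Groups}
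\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an equivariant covering homotopy theorem for proper actions of locally compact groups with paracompact orbit space. It implies that equivariant $\A$-category, equivariant Lusternik-Schnirelmann category and invariant topological complexity are Morita invariants of such actions. Examples show that none of local compactness, properness and paracompactness can be dropped. We also show that these invariants can be computed with generalized homotopies of groupoids, and so extend topological complexity to all orbifolds.
\end{abstract}

\maketitle

\section{Introduction}
One quotient object can be presented by actions of very different groups. The modular orbifold, for instance, comes from $SL_2(\Z)$ acting on the upper half plane, from $SO(2)$ acting on $SL_2(\Z)\backslash SL_2(\R)$, and from the compact non-Lie group $SO(2)\times SL_2(\widehat\Z)$ acting on an adelic coset space. These actions are \emph{Morita equivalent} (see Section \ref{sec:morita}). A number attached to group actions says something about the quotient object only if it takes the same value on such presentations.

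Equivariant Lusternik-Schnirelmann category \cite{Fa,Ma} counts the invariant open sets, each deformable into an orbit, that are needed to cover a $G$-space. Invariant topological complexity \cite{LM} is a version with symmetry of Farber's measure of the difficulty of motion planning \cite{Far}. Both are instances of the equivariant form of the $\A$-category of Clapp and Puppe \cite{CP}. Angel, Colman, Grant and Oprea \cite{ACGO} proved that equivariant $\A$-category is Morita invariant for compact Lie groups acting on metrizable spaces. They suggested that the same should hold for proper actions of discrete groups on spaces such as ANRs. Angel and Colman \cite{AC} later identified equivariant category with a groupoid category when the group is discrete.

Our main result, Theorem \ref{thm:main}, gives Morita invariance for \emph{all proper actions of locally compact groups with paracompact orbit space}. The groups need not be Lie, metrizable or almost connected, and the spaces need only be Hausdorff. For totally disconnected locally compact groups, and so for discrete ones, we need no condition on the action at all. In general, however, each of the three hypotheses is needed (Section \ref{sec:sharp}). We also strengthen the conclusion: in Section \ref{sec:orb} we identify the equivariant invariants with invariants of topological groupoids that are preserved by generalized homotopy equivalences. This extends the comparison of \cite{AC}, and it gives a topological complexity for orbifolds that are not quotients by compact Lie groups.

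As in \cite{ACGO}, the point is to lift equivariant homotopies along an orbit map $E\to E/K$. Covering homotopy theorems of this kind go back to \cite{LaM,tD} for compact Lie groups. May and Sigurdsson \cite{MS} extended equivariant bundle theory to proper actions of Lie groups, and Pardon \cite{Par2} treats bundles with Lie structure group over paracompact orbispaces. L\"uck and Uribe \cite{LU} allow second countable, finite-dimensional locally compact groups, with almost connected structure group, over proper equivariant CW-complexes. Bykov and Kant\'un Montiel \cite{BK} study orbit projections for compact metrizable groups. The bundles we meet need not be locally trivial, so we prove a general version, Theorem \ref{thm:chp}. Its proof combines three known ideas: the patching argument of Hurewicz and Dold \cite{Do}, approximate slices in the manner of Abels \cite{Ab}, and passage to the limit over Lie quotients, as used non-equivariantly for coset spaces (see Kramer and Murat Garc\'ia \cite{KM} and the work of Skljarenko, Madison and Mostert cited there).

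\section{Morita equivalence for proper actions}\label{sec:morita}
Topological groups and paracompact spaces are Hausdorff, and $I=[0,1]$. Topological groupoids $\cG=(\cG_1\rightrightarrows\cG_0)$ have open source and target maps $s,t$. An action of $G$ on a Hausdorff space $X$ has a \emph{translation groupoid} $G\ltimes X$, with one arrow $x\to gx$ for each $(g,x)\in G\times X$.

\begin{defn}
A continuous functor $\phi\colon\cK\to\cG$ is an \emph{essential equivalence} if
\begin{enumerate}
\item $(\gamma,z)\mapsto t(\gamma)$ is an open surjection $\{(\gamma,z)\in\cG_1\times\cK_0\mid s(\gamma)=\phi(z)\}\to\cG_0$;
\item $k\mapsto(s(k),\phi(k),t(k))$ is a homeomorphism from $\cK_1$ onto the space of triples $(z,\gamma,z')$ with $\gamma\colon\phi(z)\to\phi(z')$.
\end{enumerate}
Groupoids $\cG$ and $\cH$ are \emph{Morita equivalent} if there are essential equivalences $\cG\leftarrow\cK\to\cH$.
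\end{defn}

This is the definition of \cite{ACGO}, except that we allow $\cK$ to be any topological groupoid.

An action of $\Gamma$ on a Hausdorff space $E$ is \emph{proper} if $(g,e)\mapsto(e,ge)$ is a proper map, that is, closed with compact fibres. Equivalently, a net $(g_i)$ has a convergent subnet whenever $(e_i)$ and $(g_ie_i)$ converge. We use the following standard facts \cite[III.4]{Bo}. A proper action has compact isotropy groups and a Hausdorff orbit space, and it restricts to a proper action of any closed subgroup. Compact groups act properly, and their orbit maps are proper. If $N\lhd\Gamma$ is compact and $\Gamma$ acts properly on $E$, then $\Gamma/N$ acts properly on $E/N$. If $L\le\Gamma$ is compact, then $\Gamma$ acts properly on $\Gamma/L$.

\begin{lemma}\label{lem:proper}
Let a locally compact group $\Gamma$ act properly on a Hausdorff space $E$.
\begin{enumerate}
\item If $e\in E$ and $C\supseteq\Gamma_e$ is open in $\Gamma$, then $e$ has an open neighbourhood $V$ with $gV\cap V=\emptyset$ for all $g\notin C$.
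\item If $E/\Gamma$ is paracompact, then $E$ is completely regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise there are nets $e_i\to e$ and $g_i\notin C$ with $g_ie_i\to e$. A cluster point of $(g_i)$ would lie in $\Gamma_e\setminus C$.

(2) Take $V$ as in (1) with $C$ relatively compact, and let $\pi$ be the orbit map. Choose a closed neighbourhood $D\subseteq\pi(V)$ of $\pi(e)$ and put $F=\overline V\cap\pi^{-1}(D)$. Let $(x_i)$ be a net in $F$ such that $\pi(x_i)$ converges. The limit is $\pi(v)$ for some $v\in V$. As $\pi$ is open, after passing to a subnet there are $g_i$ with $g_ix_i\in V$ and $g_ix_i\to v$. The open set $g_i^{-1}V$ meets $\overline V$, hence $V$, so $g_i\in C$. Along a further subnet $g_i\to g$ and $x_i\to g^{-1}v\in F$. Thus $\pi|_F$ is proper, and $F$ is paracompact \cite[5.1.35]{En}. So every point of $E$ has a closed neighbourhood that is normal, which gives complete regularity.
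\end{proof}

A \emph{principal $K$-bundle} is a $K$-invariant open surjection $p\colon E\to B$ from a free $K$-space such that there is a continuous map $\tau\colon E\times_BE\to K$ with $\tau(e,e')e=e'$. Then $B=E/K$. We do not require local triviality. The orbit map of any free proper action is a principal bundle.

\begin{lemma}\label{lem:bundle}
Let $p\colon E\to B$ be a principal $K$-bundle with $B$ Hausdorff. Then $E$ is Hausdorff, and the following hold.
\begin{enumerate}
\item For any $K$-map $f\colon Z\to E$, the induced map $Z\to E\times_B(Z/K)$ is a homeomorphism.
\item If $G$ acts on $E$, commuting with $K$, and acts properly on $B$, then $G\times K$ acts properly on $E$, with orbit space $B/G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The diagonal of $E$ is $\tau^{-1}(1)$, which is closed in $E\times_BE$ and hence in $E\times E$. For (1), the map $(e,z)\mapsto\tau(f(z),e)z$ descends along the open surjection $E\times_BZ\to E\times_B(Z/K)$ to a continuous inverse. For (2), let $e_i\to e$ and $k_ig_ie_i\to e'$. Projecting to $B$ gives a subnet with $g_i\to g$ and $p(ge)=p(e')$. Then $k_i=\tau(g_ie_i,k_ig_ie_i)\to\tau(ge,e')$.
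\end{proof}

A \emph{bibundle} between $G\ltimes X$ and $H\ltimes Y$ is a $(G\times H)$-space $P$ with maps
$$X\xleftarrow{\ p\ }P\xrightarrow{\ q\ }Y,$$
where $p$ is a $G$-equivariant principal $H$-bundle and $q$ is an $H$-equivariant principal $G$-bundle. The next statement is standard (compare \cite{AC,MZ}). We include the proof because no local sections are available.

\begin{prop}\label{prop:bibundle}
$G\ltimes X$ and $H\ltimes Y$ are Morita equivalent if and only if there is a bibundle between them.
\end{prop}
\begin{proof}
A bibundle gives essential equivalences from $(G\times H)\ltimes P$ to both groupoids. Conversely, let essential equivalences from $\cK$ be given by $\e'\colon\cK_0\to X$, $\psi'\colon\cK_1\to G$ and by $\e\colon\cK_0\to Y$, $\psi\colon\cK_1\to H$. Let $P$ be the quotient of $T=G\times H\times\cK_0$ by
$$(g,h,z)\sim(g\psi'(k)^{-1},h\psi(k)^{-1},z')\qquad\text{for }k\colon z\to z'.$$
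The quotient map is open because $\cK$ has open source and target. Let $G\times H$ act by left multiplication, and put $p[g,h,z]=g\e'(z)$ and $q[g,h,z]=h\e(z)$. By condition (1), $p$ is an open surjection. If $g\e'(z)=g'\e'(z')$, condition (2) gives a unique arrow $k\colon z\to z'$ with $\psi'(k)=g'^{-1}g$, depending continuously on the data, and
$$[g',h',z']=h'\psi(k)h^{-1}\cdot[g,h,z].$$
Uniqueness of $k$ shows that $H$ acts freely. The formula shows that $\tau$ is continuous after composition with the open surjection $T\times_XT\to P\times_XP$, so $\tau$ is continuous. The argument for $q$ is symmetric.
\end{proof}

\section{Equivariant category and topological complexity}\label{sec:cat}
We use a form of $\A$-category that also covers sectional category. As in \cite{ACGO}, our invariants are unreduced, so they equal $1$ for a point.

\begin{defn}
Let $\A$ be a class of $G$-maps $a\colon A\to X$. An invariant open set $U\subseteq X$ is \emph{$\A$-categorical} if its inclusion is $G$-homotopic to $a\circ c$ for some $a\in\A$ and some $G$-map $c\colon U\to A$. The \emph{equivariant $\A$-category} $\acat{\A}{G}(X)$ is the least size of a finite cover of $X$ by such sets, or $\infty$ if there is none.
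\end{defn}

A class of invariant subsets is regarded as a class of inclusions. This is the case treated in the main theorem of \cite{ACGO}, and the class of orbits gives the \emph{equivariant category} $\cat_G(X)$. A single map $a$ gives the \emph{equivariant sectional category} $\secat_G(a)$.

For $n\ge2$ let $\daleth_n(X)\subseteq X^n$ be the set of tuples whose entries lie in one orbit. The \emph{higher invariant topological complexities} \cite{BS} are
$$\TC^{G,n}(X)=\acat{\daleth_n(X)}{G^n}(X^n).$$
A homotopy from the inclusion of $U\subseteq X^2$ into $\daleth_2(X)$ assigns to $(x,y)$ a pair of paths from $x$ and $y$ to a common orbit. Hence $\TC^{G,2}(X)$ is the \emph{invariant topological complexity} $\TC^G(X)$ of \cite{LM}.

A $\Gamma$-map $p\colon E\to B$ is a \emph{$\Gamma$-fibration} if it has the equivariant homotopy lifting property for all $\Gamma$-spaces. A \emph{lifting function} over an invariant set of paths $\Omega\subseteq B^I$ is a $\Gamma$-map
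$$\{(\omega,s,t,e)\in\Omega\times I\times I\times E\mid s\le t,\ p(e)=\omega(s)\}\to E,$$
written $\Lambda^\omega_{s,t}(e)$, with $p\Lambda^\omega_{s,t}(e)=\omega(t)$ and $\Lambda^\omega_{s,s}(e)=e$. The map $p$ is a $\Gamma$-fibration exactly when it has a lifting function over $B^I$. Indeed, $\Lambda_{0,t}$ lifts any homotopy. Conversely, we obtain $\Lambda$ by lifting the homotopy $((\omega,s,e),r)\mapsto\omega(\min(s+r,1))$ and setting $r=t-s$.

It follows that $\Gamma$-fibrations are preserved by pullback and by restriction along continuous homomorphisms $\Gamma'\to\Gamma$, and that the $n$th power of a $\Gamma$-fibration is a $\Gamma^n$-fibration.

\section{Covering homotopies and Morita invariance}\label{sec:main}
Let $P$ be a bibundle between $G\ltimes X$ and $H\ltimes Y$. A $G$-map $a\colon A\to X$ determines an $H$-map
$$a'\colon A'=(P\times_XA)/G\to P/G=Y,$$
and we write $\A'=\{a'\mid a\in\A\}$. If $A$ is an invariant subset of $X$, then $A'$ is the invariant subset $q(p^{-1}A)$ of $Y$. If moreover $P$ comes from an essential equivalence $\psi\ltimes\e\colon G\ltimes X\to H\ltimes Y$, then $A'=H\e(A)$, as in \cite{ACGO}.

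\begin{thm}\label{thm:main}
Let $G\ltimes X$ and $H\ltimes Y$ be Morita equivalent actions of locally compact groups on Hausdorff spaces. Suppose that either
\begin{enumerate}
\item[(a)] $G$ acts properly on $X$ and $X/G$ is paracompact, or
\item[(b)] $G$ and $H$ are totally disconnected.
\end{enumerate}
Then for every class $\A$ of $G$-maps into $X$,
$$\acat{\A}{G}(X)=\acat{\A'}{H}(Y).$$
\end{thm}

We deduce this from the following covering homotopy theorem.

\begin{thm}\label{thm:chp}
Let $\Gamma$ act on a Hausdorff space $E$, and let $K\lhd\Gamma$ be a closed subgroup that acts freely. Then $p\colon E\to E/K$ is a $\Gamma$-fibration in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ is locally compact, it acts properly, and $E/\Gamma$ is paracompact;
\item[(b)] $K$ is locally compact and totally disconnected, and $p$ is a principal $K$-bundle.
\end{enumerate}
\end{thm}

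The link between the two theorems is the next lemma, whose proof is the argument used for subsets in \cite{ACGO}.

\begin{lemma}\label{lem:descent}
Let $\Gamma$ act on $E$, let $K\lhd\Gamma$ be closed, and let $p\colon E\to B=E/K$ be a $\Gamma$-fibration. Let $\B$ be a class of $\Gamma/K$-maps into $B$, and $p^*\B$ the class of their pullbacks along $p$. Then $\acat{\B}{\Gamma/K}(B)=\acat{p^*\B}{\Gamma}(E)$.
\end{lemma}
\begin{proof}
Invariant open sets $U\subseteq B$ correspond to invariant open sets $\widetilde U=p^{-1}(U)\subseteq E$. Fix $b\colon A\to B$ in $\B$. Suppose that $\widetilde F$ is a $\Gamma$-homotopy from the inclusion of $\widetilde U$ to the first component of a $\Gamma$-map $\tilde c\colon\widetilde U\to E\times_BA$. Then $p\widetilde F$ and the second component of $\tilde c$ are $K$-invariant. Since $p$ is open, they descend to $U\times I$ and $U$, and show that $U$ is $\B$-categorical.

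Conversely, let $F$ be an equivariant homotopy from the inclusion of $U$ to $b\circ c$. Lift $F\circ(p\times1)$ to a $\Gamma$-homotopy $\widetilde F$ starting at the inclusion of $\widetilde U$. Then $\widetilde F_1$ factors through $E\times_BA$ by $e\mapsto(\widetilde F_1(e),c(p(e)))$.
\end{proof}

Theorem \ref{thm:chp} is proved in stages, in Lemmas \ref{lem:patch} to \ref{lem:almost}. We begin with the equivariant form of the Hurewicz-Dold argument \cite{Do}. A family of functions is \emph{locally finite} if the sets on which they are non-zero form a locally finite family.

\begin{lemma}\label{lem:patch}
A $\Gamma$-map $p\colon E\to B$ is a $\Gamma$-fibration under either of these conditions.
\begin{enumerate}
\item There are locally finite families $(f_j)_{j\in J_n}$, $n\ge1$, of invariant continuous functions $B^I\to I$ such that the sets $\{f_j>0\}$ together cover $B^I$ and each admits a lifting function.
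\item $B/\Gamma$ is paracompact, and $B$ is covered by invariant open sets over which $p$ is a $\Gamma$-fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $j\in J_n$ put
$$f'_j=\max\Big(0,\ f_j-n\sum_{m<n}\sum_{i\in J_m}f_i\Big).$$
The whole family $(f'_j)$ is locally finite. Indeed, near any path some $f_i$ with $i\in J_m$ exceeds some $\delta>0$, and there $f'_j=0$ for $j\in J_n$ and $n>\max(m,1/\delta)$. The family has no common zero, since $f'_j(\omega)=f_j(\omega)$ for the least $n$ such that some $f_j(\omega)$ with $j\in J_n$ is positive. Normalizing the functions $\max(0,f'_j-\frac12\max_if'_i)$ gives an invariant, locally finite partition of unity $(\varphi_j)$ with $\operatorname{supp}\varphi_j\subseteq\{f_j>0\}$.

Order the indices linearly. Given $\omega$, let $j_1<\dots<j_m$ be those with $\omega\in\operatorname{supp}\varphi_j$, and put $t_0=0$ and $t_r=\sum_{l\le r}\varphi_{j_l}(\omega)$. Given $e$ over $\omega(0)$ and $t\in I$, apply to $e$, for $r=1,\dots,m$ in turn, the $j_r$th lifting function from time $\min(t,t_{r-1})$ to time $\min(t,t_r)$. The result lies over $\omega(t)$, equals $e$ when $t=0$, and is equivariant. It is continuous because the same list of indices serves for all paths near $\omega$, an index with $\varphi_j=0$ contributing the identity. This lifts all $\Gamma$-homotopies.

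(2) Take an invariant, locally finite partition of unity $(u_a)$ on $B$ such that $p$ is a $\Gamma$-fibration over each $\{u_a>0\}$. For $j=(a_1,\dots,a_n)$ put $I_r=[\frac{r-1}n,\frac rn]$ and
$$f_j(\omega)=\min_r\min_{t\in I_r}u_{a_r}(\omega(t)).$$
For fixed $n$ this family is locally finite, since $\omega(I)$ has a neighbourhood on which only finitely many $u_a$ are non-zero. Over $\{f_j>0\}$ we obtain a lifting function by lifting successively over the non-empty intervals $[s,t]\cap I_r$. It is continuous on each of the finitely many closed sets $\{s\in I_r,\ t\in I_{r'}\}$, hence continuous. Now apply (1).
\end{proof}

\begin{lemma}\label{lem:model}
Let $\Gamma$ be a Lie group, $K$ a closed normal subgroup and $L$ a compact subgroup. Then $q\colon\Gamma/L\to\Gamma/KL$ is a $\Gamma$-fibration.
\end{lemma}
\begin{proof}
The subgroup $M=KL$ is closed. Choose an $\operatorname{Ad}(L)$-invariant complement to its Lie algebra in that of $\Gamma$. The map $v\mapsto\exp(v)M$ takes a small $L$-invariant ball in this complement homeomorphically onto an open set $V\subseteq\Gamma/M$. Then $\rho(\exp(v)M)=\exp(v)L$ is an $L$-equivariant section of $q$ over $V$.

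Choose an $L$-invariant continuous function $\varphi\colon\Gamma/M\to I$ that equals $1$ at the base point and vanishes off $V$. Since $K$ acts trivially on $\Gamma/M$, the function $\varphi$ is $M$-invariant. So we may define continuous maps
$$d(gM,b)=\varphi(g^{-1}b),\qquad \sigma(gL,b)=g\rho(g^{-1}b)\quad\text{when }d(gM,b)>0.$$
Here $d$ is invariant and $d(b,b)=1$, while $\sigma$ is equivariant, $q\sigma(e,b)=b$ and $\sigma(e,q(e))=e$. The invariant functions
$$f_n(\omega)=\min\{d(\omega(s),\omega(t))\mid |s-t|\le1/n\}$$
have no common zero. Over $\{f_n>0\}$, put $\Lambda^\omega_{s,t}(e)=\sigma(e,\omega(t))$ when $s$ and $t$ lie in one interval $[\frac{r-1}n,\frac rn]$, and compose these maps for general $s\le t$. Lemma \ref{lem:patch}(1) applies.
\end{proof}

A locally compact group is \emph{almost connected} if its quotient by the identity component is compact. We need two classical theorems.
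\begin{itemize}
\item (Gleason-Yamabe \cite[4.6]{MoZ}) Every identity neighbourhood of an almost connected locally compact group $\Gamma$ contains a compact normal subgroup $N$ such that $\Gamma/N$ is a Lie group.
\item (Palais \cite[Theorem 2.3.3]{Pal}) If a Lie group $\Gamma$ acts properly on a completely regular space, then every point $e$ has an invariant open neighbourhood admitting a $\Gamma$-map to $\Gamma/\Gamma_e$.
\end{itemize}
A group has \emph{no small subgroups} if some identity neighbourhood contains no non-trivial subgroup. This holds for any group with a continuous injective homomorphism into a Lie group.

\begin{lemma}\label{lem:nss}
Theorem \ref{thm:chp}(a) holds if $\Gamma$ is almost connected and $K$ has no small subgroups.
\end{lemma}
\begin{proof}
Let $e\in E$, and choose an open identity neighbourhood $W\subseteq\Gamma$ such that $W\cap K$ contains no non-trivial subgroup. Since $K$ acts freely, the closed set $K\setminus W$ misses the compact group $\Gamma_e$. So there is a compact $N\lhd\Gamma$ with $\Gamma/N$ Lie such that the compact group $L=N\Gamma_e$ also misses $K\setminus W$. Then $K\cap L$ is a subgroup contained in $W\cap K$, so it is trivial.

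The Lie group $\Gamma/N$ acts properly on $E/N$, which is completely regular by Lemma \ref{lem:proper}(2). The isotropy group of $Ne$ is $L/N$. Palais' theorem therefore gives an invariant open neighbourhood $U$ of $e$ and a $\Gamma$-map $U\to\Gamma/L$.

As $K$ is closed and normal and $K\cap L=1$, it acts freely and properly on $\Gamma/L$. Thus $q\colon\Gamma/L\to\Gamma/KL$ is a principal $K$-bundle, and by Lemma \ref{lem:bundle}(1) the map $U\to U/K$ is a pullback of $q$ along a $\Gamma$-map. Lemma \ref{lem:model}, applied to $\Gamma/N$, $KN/N$ and $L/N$, shows that $q$ is a $\Gamma$-fibration. Hence so is $U\to U/K$, and Lemma \ref{lem:patch}(2) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:limit}
Let a compact group act freely on a Hausdorff space $E$, and let $(M_i)$ be a downward directed family of closed subgroups with intersection $M$. Then $E/M\to\varprojlim E/M_i$ is a homeomorphism.
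\end{lemma}
\begin{proof}
A point of the limit is a downward directed family of compact orbits, and such a family has non-empty intersection. So the map is onto. If $e'\in M_ie$ for all $i$, then $e'\in Me$ by freeness, so the map is injective. Finally, $E\to\varprojlim E/M_i$ is proper, because the limit is Hausdorff and the composite with the projection to any one $E/M_i$ is proper \cite[I.10.1]{Bo}. Our continuous bijection is therefore closed.
\end{proof}

\begin{lemma}\label{lem:almost}
Theorem \ref{thm:chp}(a) holds if $\Gamma$ is almost connected.
\end{lemma}
\begin{proof}
Let $M\subseteq K$ be a closed normal subgroup of $\Gamma$, let $N\lhd\Gamma$ be compact with $\Gamma/N$ Lie, and put $M'=M\cap N$. The almost connected group $\Gamma/M'$ acts properly on $E/M'$ with orbit space $E/\Gamma$. Its closed normal subgroup $M/M'$ acts freely and injects continuously into $\Gamma/N$. By Lemma \ref{lem:nss},
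\begin{equation}\label{eq:step}
E/(M\cap N)\to E/M\quad\text{is a $\Gamma$-fibration.}
\end{equation}

Now let $F\colon Z\times I\to E/K$ be a $\Gamma$-homotopy and $f\colon Z\to E$ a $\Gamma$-map lifting $F_0$. Consider pairs $(M,F^M)$, where $M\subseteq K$ is a compact normal subgroup of $\Gamma$ and $F^M\colon Z\times I\to E/M$ is a $\Gamma$-homotopy that lifts $F$ and starts at the map induced by $f$. Such pairs exist, by \eqref{eq:step} with $M=K$. Declare $(M',F^{M'})\ge(M,F^M)$ if $M'\subseteq M$ and $F^{M'}$ lifts $F^M$. By Lemma \ref{lem:limit} every chain has an upper bound, so there is a maximal pair $(M,F^M)$. If $M\neq1$, the Gleason-Yamabe theorem provides $N$ with $M\cap N\ne M$, and \eqref{eq:step} contradicts maximality. Hence $M=1$, and $F^M$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chp}]
(a) Let $e\in E$. We first find an open almost connected subgroup $\Gamma'\supseteq\Gamma_e$. Let $\Gamma_0$ be the identity component, and let $C$ be the image of $\Gamma_e$ in $\Gamma/\Gamma_0$. By van Dantzig's theorem, the totally disconnected locally compact group $\Gamma/\Gamma_0$ has a compact open subgroup. Since $C$ is compact, this subgroup has finitely many $C$-conjugates. Their intersection $C'$ is compact, open and normalized by $C$. We take for $\Gamma'$ the preimage of $CC'$.

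By Lemma \ref{lem:proper}(1), $e$ has an open neighbourhood $V$ with $gV\cap V=\emptyset$ for $g\notin\Gamma'$. Shrinking $V$, we may assume that its image in $E/\Gamma$ is an open $F_\sigma$ set, and hence paracompact \cite[5.1.28]{En}. Put $O=\Gamma'V$. Then $gO\cap O=\emptyset$ for $g\notin\Gamma'$. It follows that $O/\Gamma'$ is homeomorphic to the image of $V$ in $E/\Gamma$, and $O/(K\cap\Gamma')$ to $p(O)$. By Lemma \ref{lem:almost}, the map $O\to p(O)$ has a $\Gamma'$-equivariant lifting function $\Lambda$.

Any two of the open sets $gp(O)$ are equal or disjoint. Indeed, if $g'O$ meets $kgO$ with $k\in K$, then $g'O=kgO$. So a path in $p(\Gamma O)$ that meets $gp(O)$ lies in $gp(O)$, and we may put
$$\widetilde\Lambda^\omega_{s,t}(x)=g\,\Lambda^{g^{-1}\omega}_{s,t}(g^{-1}x)\qquad\text{for }x\in gO.$$
The point $x$ determines the coset $g\Gamma'$, so this is well defined. It is $\Gamma$-equivariant, and it is continuous because the sets $gO$ are open. Thus $p$ is a $\Gamma$-fibration over $p(\Gamma O)$, and Lemma \ref{lem:patch}(2) applies.

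(b) Two lifts of a path differ by a path in $K$, which must be constant. So lifts with a given starting point are unique. A lift of equivariant data is then automatically equivariant, and we may forget $\Gamma$. It also suffices to lift homotopies over the members of an open cover of $E/K$. Indeed, given a homotopy on $Z\times I$, subdividing $I$ then gives a lift on $Z'\times I$ for a neighbourhood $Z'$ of any point, and these lifts agree on overlaps.

Let $C\le K$ be a compact open subgroup and let $e\in E$. By continuity of $\tau$, there is an open neighbourhood $V$ of $e$ with $\tau(V\times_{E/K}V)\subseteq C$. Put $O=CV$. Then $p^{-1}(p(O))$ is the disjoint union of the open sets $kO$, $kC\in K/C$, and $p(O)=O/C$. So we need only lift homotopies along $O\to O/C$. For each open normal subgroup $M$ of the profinite group $C$, the map $O/M\to O/C$ is a finite covering. The lifts to these coverings are compatible by uniqueness, and they define a lift to $O$ by Lemma \ref{lem:limit}.
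\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be the bibundle given by Proposition \ref{prop:bibundle}, and let $\Gamma=G\times H$. In case (a), Lemma \ref{lem:bundle}(2) shows that $\Gamma$ acts properly on the Hausdorff space $P$ with paracompact orbit space. So in both cases $p$ and $q$ are $\Gamma$-fibrations, by Theorem \ref{thm:chp}. For $a\colon A\to X$ in $\A$, apply Lemma \ref{lem:bundle}(1) to $q$ and the $G$-map $P\times_XA\to P$. This gives a $\Gamma$-homeomorphism $P\times_XA\cong P\times_YA'$ over $P$. By Lemma \ref{lem:descent},
\[\acat{\A}{G}(X)=\acat{p^*\A}{\Gamma}(P)=\acat{q^*\A'}{\Gamma}(P)=\acat{\A'}{H}(Y).\qedhere\]
\end{proof}

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:main},
$$\cat_G(X)=\cat_H(Y)\qquad\text{and}\qquad\TC^{G,n}(X)=\TC^{H,n}(Y)\quad\text{for all }n\ge2,$$
and $\secat_G(a)=\secat_H(a')$ for every $G$-map $a$ into $X$.
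\end{cor}
\begin{proof}
The assignment $A\mapsto A'$ matches the orbits of $X$ with those of $Y$, so the statements on $\cat$ and $\secat$ are cases of the theorem. The maps $p^n$ and $q^n$ are $(G\times H)^n$-fibrations, and they pull both $\daleth_n(X)$ and $\daleth_n(Y)$ back to $\daleth_n(P)$. Now apply Lemma \ref{lem:descent} twice. This does not require $(X/G)^n$ to be paracompact.
\end{proof}

\begin{remark}
Hypothesis (a) holds for every action of a compact group on a paracompact space. Now let $H$ be a closed subgroup of a locally compact group $G$. If $H$ acts properly on $X$ with paracompact orbit space, the bibundle $G\times X$ gives $\cat_H(X)=\cat_G(G\times_HX)$. If $C\le G$ is compact, the bibundle $G$ gives $\cat_H(G/C)=\cat_C(H\backslash G)$, since $H\backslash G$ is paracompact \cite[III.4.6]{Bo}. The same identities hold for invariant topological complexity.
\end{remark}

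\section{Necessity of the hypotheses}\label{sec:sharp}
We show that Corollary \ref{cor:main} fails, for both $\cat_G$ and $\TC^G$, when any one hypothesis of case (a) is removed. The first two examples use a path of non-conjugate homomorphisms. This is the phenomenon that Condition (H) of \cite{LU} excludes.

\begin{prop}\label{prop:twist}
Let $K$ be a topological group with a path $(k_t)_{t\in I}$ such that $k_t=1$ exactly when $t=0$. Let $C=\Z$, or let $C=\Z_2$ if $k_t^2=1$ for all $t$. Let $H=C\times K$ act on $Y=I\times K$ by
$$(n,k)(t,y)=(t,kyk_t^{-n}).$$
Then $H\ltimes Y$ is Morita equivalent to the trivial action $C\ltimes I$, but
$$\cat_C(I)=\TC^C(I)=1,\qquad\cat_H(Y)=\TC^H(Y)=\infty.$$
\end{prop}
\begin{proof}
The projections $H\to C$ and $Y\to I$ form an essential equivalence, and the values for $C\ltimes I$ are clear. The orbits in $Y$ are the levels $\{t\}\times K$. Let $c$ be the generator $1$ of $C$. Then $(c,k)$ fixes $(t,y)$ exactly when $k=yk_ty^{-1}$. So if an equivariant map takes a point of level $t$ to one of level $t'$, then $k_t$ and $k_{t'}$ are conjugate, and $t=0$ if and only if $t'=0$.

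An open set that meets level $0$ also meets a positive level, so it cannot be mapped equivariantly into one orbit. The same observation applies to each coordinate of $Y\times Y$ under $H\times H$. Hence no equivariant map takes a pair of points of levels $0$ and $1$ into $\daleth_2(Y)$.
\end{proof}

\begin{exam}[Properness]
Take $C=\Z$, $K=S^1$ and $k_t=e^{it}$. Both groups are Lie groups, both spaces are compact manifolds, and the orbit space is $I$. More generally, $K$ may be any locally compact group with a non-trivial one-parameter subgroup.
\end{exam}

\begin{exam}[Local compactness]\label{ex:polish}
Let $K$ be the group of measurable subsets of $I$ modulo null sets, under symmetric difference, with distance the measure of the symmetric difference. It is a Polish group of exponent $2$. Take $C=\Z_2$ and $k_t=[0,t]$. Both actions are proper by Lemma \ref{lem:bundle}(2), both spaces are metrizable, and the orbit space is $I$.
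\end{exam}

The last example is a variation on the familiar pathology of non-numerable bundles (compare \cite{Sch}).

\begin{exam}[Paracompactness]
Let $B=\R\times[0,\infty)$ be the Niemytzki plane. The open subset $B^+=\R\times(0,\infty)$ has its usual topology, and $(x,0)$ has basic neighbourhoods
$$N_r(x)=\{(x,0)\}\cup\{(x',y)\mid 0<y<r,\ (x'-x)^2<ry\}.$$
The homotopy $((x,y),t)\mapsto(x,y+t)$ is continuous, since it maps $N_r(x)\times[0,r)$ into $N_{2r}(x)$. It ends in $B^+$, so $B$ is contractible and $\cat(B)=\TC(B)=1$.

For $S\subseteq\R$, cover $B$ by the open sets $B_0=B^+\cup(S\times0)$ and $B_1=B^+\cup((\R\setminus S)\times0)$. Let $E_S\to B$ be the principal circle bundle with transition function $e^{i/y}$ on $B_0\cap B_1=B^+$. If it is trivial, there are continuous maps $f_j\colon B_j\to S^1$ with $f_1=e^{i/y}f_0$ on $B^+$. Then $S$ is the set of $x$ for which $\lim_{y\to0}f_0(x,y)$ exists. There are only continuum many continuous maps $B^+\to S^1$, so some $E=E_S$ is non-trivial.

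The action $S^1\ltimes E$ is Morita equivalent to $\{1\}\ltimes B$, and there is no equivariant map $E\to S^1$. Hence $\cat_{S^1}(E)\ge2$. Also $\TC^{S^1}(E)\ge2$, since an equivariant map $r\colon E\times E\to\daleth_2(E)=E\times_BE$ would give the equivariant map $e\mapsto\tau(r(e_0,e))$ for any fixed $e_0$.
\end{exam}

\section{Generalized homotopies and orbifolds}\label{sec:orb}
A \emph{generalized map} (or Hilsum-Skandalis map) $f\colon\cG\to\cH$ is a space $Q$ with maps $\cG_0\leftarrow Q\to\cH_0$ and commuting actions of $\cG$ and $\cH$ along them, such that $Q\to\cG_0$ is a principal $\cH$-bundle. This means that it is an open surjection and that the shear map $Q\times_{\cH_0}\cH_1\to Q\times_{\cG_0}Q$ is a homeomorphism. Isomorphism classes of generalized maps form a category. Continuous functors define morphisms in it, and essential equivalences define isomorphisms \cite{MZ}. A generalized map $f$ induces, functorially, a continuous map $|f|\colon|\cG|\to|\cH|$ of orbit spaces.

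A \emph{generalized homotopy} is a generalized map $F\colon\cG\times I\to\cH$, where $I$ has only identity arrows. Two of these with isomorphic adjacent ends can be concatenated, by gluing the bundles over $\cG_0\times[0,\frac12]$ and $\cG_0\times[\frac12,1]$ along the isomorphism. The actions and the inverse of the shear map are continuous because they are so on the two closed halves. The image of an open set meets each half of $\cG_0\times I$ in an open set, so the projection is open.

For $U\subseteq|\cG|$ let $\cG_U$ be the corresponding full subgroupoid. Call $U$ \emph{compressible} into $A\subseteq|\cG|$ if there is a generalized homotopy $F\colon\cG_U\times I\to\cG$ with $F_0$ isomorphic to the inclusion and $|F_1|(U)\subseteq A$.

\begin{defn}
For a class $\A$ of subsets of $|\cG|$, let $\acat{\A}{}(\cG)$ be the least size of a finite cover of $|\cG|$ by open sets, each compressible into a member of $\A$, or $\infty$ if there is none. The class of points defines $\cat(\cG)$. The diagonal of $|\cG^n|=|\cG|^n$ defines $\TC_n(\cG)$.
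\end{defn}

Related notions of category were introduced for Lie groupoids in \cite{Co}, for differentiable stacks in \cite{ACN}, and for discrete group actions in \cite{AC}. We say that $\cH$ \emph{dominates} $\cG$ if there are generalized maps $f\colon\cG\to\cH$ and $g\colon\cH\to\cG$ and a generalized homotopy from the identity to $gf$. Morita equivalent groupoids dominate each other.

\begin{prop}\label{prop:dom}
If $\cH$ dominates $\cG$, then $\cat(\cG)\le\cat(\cH)$ and $\TC_n(\cG)\le\TC_n(\cH)$. In particular, these numbers are Morita invariants of topological groupoids.
\end{prop}
\begin{proof}
Let $F$ compress an open set $V\subseteq|\cH|$ into $A$, and put $U=|f|^{-1}(V)$. On $\cG_U$, follow the homotopy from the identity to $gf$ by $g\circ F\circ(f\times1)$. This compresses $U$ into $|g|(A)$, which proves the first inequality. For the second, apply the same argument to $f^n$ and $g^n$, noting that $|g|^n$ preserves diagonals.
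\end{proof}

By Section \ref{sec:sharp}, these invariants can differ from the equivariant ones. Under our hypotheses they do not. We identify invariant subsets of $X$ with subsets of $X/G$.

\begin{thm}\label{thm:compare}
Let $G$ act on a Hausdorff space $X$, and let $\A$ be a class of invariant subsets. Then $\acat{\A}{}(G\ltimes X)\le\acat{\A}{G}(X)$. Equality holds if $G$ is locally compact and either acts properly with $X/G$ paracompact or is totally disconnected.
\end{thm}
\begin{proof}
The inequality holds because a $G$-homotopy is a continuous functor. For the converse, take a finite cover of $X$ by invariant open sets $U$, each compressible into some $A\in\A$ by a generalized homotopy. In the proper case $X/G$ is normal, so we may shrink the cover to make each $U/G$ an open $F_\sigma$ set, and hence paracompact.

The generalized homotopy on $U$ amounts to a $(G\times G)$-space $Q$ with two maps. The first, $w\colon Q\to U\times I$, is equivariant for the first factor and a principal bundle for the second. The other, $m\colon Q\to X$, satisfies $m((g,h)u)=h\,m(u)$ and takes $w^{-1}(U\times1)$ into $A$. Over $U\times0$ the space $Q$ is isomorphic to the bundle of the inclusion. That bundle is $G\times U$, with
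$$(g,h)(k,x)=(hkg^{-1},gx),\qquad m(k,x)=kx.$$
So $x\mapsto(1,x)$ gives a section $\sigma_0$ over $U\times0$ with $\sigma_0(gx)=(g,g)\sigma_0(x)$ and $m\sigma_0(x)=x$.

In the proper case, Lemma \ref{lem:bundle}(2) shows that $G\times G$ acts properly on $Q$ with paracompact orbit space $(U/G)\times I$. So in both cases $w$ is a $(G\times G)$-fibration by Theorem \ref{thm:chp}, and therefore a $G$-fibration for the diagonal action. Lifting the identity of $U\times I$ extends $\sigma_0$ to a $G$-equivariant section $\sigma$ of $w$. Then $m\sigma$ is a $G$-homotopy from the inclusion of $U$ to a map into $A$.
\end{proof}

Applying this to $G\ltimes X$ and to $G^n\ltimes X^n$, and using Proposition \ref{prop:dom}, we pass from Morita invariance to homotopy invariance.

\begin{cor}\label{cor:homotopy}
Let a locally compact group $G$ act properly on a Hausdorff space $X$ with $X/G$ paracompact. Suppose that $G\ltimes X$ is dominated by an action $H\ltimes Y$ of any topological group. Then $\cat_G(X)\le\cat_H(Y)$. If $(X/G)^n$ is paracompact, then also $\TC^{G,n}(X)\le\TC^{H,n}(Y)$. Equality holds if both actions satisfy these hypotheses and each dominates the other.
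\end{cor}

In particular, a locally compact presentation of this kind has the least category among all actions in its Morita class. Example \ref{ex:polish} shows that other presentations can have larger category.

Following \cite{ACGO}, an \emph{orbifold} is given by a Morita class of proper topological groupoids with discrete isotropy groups. Its topological complexity was defined there when it has a presentation by a compact Lie group acting on a metrizable space. Pardon \cite{Par1} has since constructed compact Lie presentations under bounds on the dimension and on the orders of the isotropy groups. Proposition \ref{prop:dom} lets us dispense with such a presentation.

\begin{defn}
If $\X$ is any orbifold and $\cG$ is any groupoid presenting it, the \emph{topological complexity} of $\X$ is $\TC_{\cO}(\X)=\TC_2(\cG)$.
\end{defn}

If the underlying space of $\X$ is metrizable, Theorem \ref{thm:compare} gives $\TC_{\cO}(\X)=\TC^G(X)$ for every presentation $G\ltimes X$ by a proper action of a locally compact group. So the definition extends that of \cite{ACGO}. The extension is strict.

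\begin{exam}
Let $G=\bigoplus_{i\ge1}\Z_2$ be discrete, and let $G_n$ be the sum of the first $n$ summands. Let $X$ be the quotient of $G\times[0,\infty)$ in which $(g,t)\sim(g',t)$ when $g-g'\in G_{\lfloor t\rfloor}$. This is a locally finite tree on which $G$ acts properly, so it presents an orbifold $\X$. Every $\Z_2^n$ occurs as an isotropy group. Since $\Z_2^n$ does not embed in $U(N)$ for $n>N$, no action of a compact Lie group presents $\X$. Raising both points of a pair $([g,s],[g',t])$ linearly to height $\max(s,t)$ compresses $X\times X$ equivariantly into $\daleth_2(X)$. Hence $\TC_{\cO}(\X)=1$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, \emph{A universal proper $G$-space}, Math. Z. 159 (1978), 143--158.

\bibitem{ACN} S. Alsulami, H. Colman and F. Neumann, \emph{The Lusternik-Schnirelmann category for a differentiable stack}, arXiv:1512.00131.

\bibitem{AC} A. Angel and H. Colman, \emph{$G$-category versus orbifold category}, arXiv:2208.12882.

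\bibitem{ACGO} A. Angel, H. Colman, M. Grant and J. Oprea, \emph{Morita invariance of equivariant Lusternik-Schnirelmann category and invariant topological complexity}, arXiv:1908.04949.

\bibitem{BS} M. Bayeh and S. Sarkar, \emph{Higher equivariant and invariant topological complexity}, arXiv:1804.08006.

\bibitem{Bo} N. Bourbaki, \emph{General Topology, Chapters 1--4}, Springer, 1989.

\bibitem{BK} A. Bykov and A. L. Kant\'un Montiel, \emph{Orbit projections and $G$-ANR-resolutions}, Glas. Mat. 47 (2012), 193--205.

\bibitem{CP} M. Clapp and D. Puppe, \emph{Invariants of the Lusternik-Schnirelmann type and the topology of critical sets}, Trans. Amer. Math. Soc. 298 (1986), 603--620.

\bibitem{Co} H. Colman, \emph{The Lusternik-Schnirelmann category of a Lie groupoid}, arXiv:0908.3325.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{Do} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.

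\bibitem{En} R. Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem{Fa} E. Fadell, \emph{The equivariant Ljusternik-Schnirelmann method for invariant functionals and relative cohomological index theories}, in M\'ethodes Topologiques en Analyse Non Lin\'eaire, Montr\'eal, 1985.

\bibitem{Far} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem{KM} L. Kramer and R. Murat Garc\'ia, \emph{Fibrations and coset spaces for locally compact groups}, Transform. Groups (2025), arXiv:2408.03843.

\bibitem{LaM} R. K. Lashof and J. P. May, \emph{Generalized equivariant bundles}, Bull. Soc. Math. Belg. S\'er. A 38 (1986), 265--271.

\bibitem{LM} W. Lubawski and W. Marzantowicz, \emph{Invariant topological complexity}, Bull. London Math. Soc. 47 (2015), 101--117.

\bibitem{LU} W. L\"uck and B. Uribe, \emph{Equivariant principal bundles and their classifying spaces}, Algebr. Geom. Topol. 14 (2014), 1925--1995.

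\bibitem{Ma} W. Marzantowicz, \emph{A $G$-Lusternik-Schnirelman category of space with an action of a compact Lie group}, Topology 28 (1989), 403--412.

\bibitem{MS} J. P. May and J. Sigurdsson, \emph{Parametrized Homotopy Theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{MZ} R. Meyer and C. Zhu, \emph{Groupoids in categories with pretopology}, Theory Appl. Categ. 30 (2015), 1906--1998.

\bibitem{MoZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{Pal} R. S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. 73 (1961), 295--323.

\bibitem{Par1} J. Pardon, \emph{Enough vector bundles on orbispaces}, arXiv:1906.05816.

\bibitem{Par2} J. Pardon, \emph{Orbifold bordism and duality for finite orbispectra}, arXiv:2006.12702.

\bibitem{Sch} S. Schr\"oer, \emph{Pathologies in cohomology of non-paracompact Hausdorff spaces}, Topology Appl. 160 (2013), 1809--1815.

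\end{thebibliography}

\end{document}
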